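\documentclass[12pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[hcentering,hscale=0.73,vscale=0.79]{geometry}

\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

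\title[Generic symmetries of orbit polytopes]
      {A Short Proof of the Generic Symmetry Theorem for Orbit Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Friese and Ladisch showed that the generic orbit polytopes of a finite
  group $G\leq\GL(d,\R)$ have conjugate affine symmetry groups, and that a
  conjugate of these groups acts on every full-dimensional orbit polytope
  of~$G$. We prove this by writing down a conjugating matrix. The argument
  uses only elementary linear algebra over $\R$.

  We also give short proofs of their theorems on representation polytopes.
  In particular, we obtain counterexamples to a conjecture of Baumeister
  et~al.\ for all elementary abelian $2$-groups of order at least $32$,
  without a computer.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $G\leq\GL(d,\R)$ and a point $v\in\R^d$ determine the
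\textbf{orbit polytope}
\[ P(G,v)=\conv\{gv\mid g\in G\}. \]
Its \textbf{affine symmetry group} $\AGL(P(G,v))$ consists of the affine
bijections of the polytope onto itself. Friese and Ladisch~\cite{FL16}
described how this group depends on $v$. The purpose of this note is a
simpler proof of their main result, Theorem~\ref{t:A} below. The other five
theorems of their introduction follow with little more work, so we include
them and keep the original lettering. No result of~\cite{FL16} or of its
sequel~\cite{FL18} is assumed.

\subsection{Illustrating examples}

Our tool is the $d\times d$ matrix
\begin{equation}\label{eq:Q}
  Q(v,w)=\sum_{g\in G}(gv)(gw)^t,
\end{equation}
which couples two orbits. Let $G$ be generated by multiplication with $i$ on
$\R^2=\C$. Then $Q(v,w)$ is multiplication with $2v\overline{w}$. For
non-zero $u$, $v$, $w$, the matrix
\[ C=Q(v,w)\,Q(u,w)^{-1} \]
is thus multiplication with $v/u$. It maps the square $P(G,u)$ to the square
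$P(G,v)$, and so conjugates one symmetry group to the other.

If we enlarge $G$ by complex conjugation, then $Q(v,w)=4(v^tw)I$. Now $w$
has to avoid the two lines perpendicular to $u$ and $v$, and $C$ is a
scalar. It usually does not map one polygon to the other, but it still
matches the symmetries that all these polygons share. We will see that the
same formula for $C$ works for every group.

\subsection{Affine symmetries of orbit polytopes: results}

Assume that $G$ has a full-dimensional orbit polytope. Roughly, a point is
\emph{generic} if its orbit polytope is full-dimensional and has only those
symmetries that occur for all such points (Definition~\ref{d:generic}).

\begin{introthm}\label{t:A}
  The non-generic points form the zero set of a non-zero polynomial.
  If $u$ is generic and $P(G,v)$ is full-dimensional, then
  \[ C\,\AGL(P(G,u))\,C^{-1}\leq\AGL(P(G,v)) \]
  for some $C\in\GL(d,\R)$ commuting with $G$. Equality holds if $v$ is
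  generic, too.
\end{introthm}

\begin{introthm}\label{t:B}
  If $P(G,v)$ is full-dimensional and $H=\AGL(P(G,v))$, then
  $\AGL(P(H,w))=H$ for every point $w$ that is generic for $H$.
\end{introthm}

\begin{introthm}\label{t:C}
  If $G$ is absolutely irreducible, then $\AGL(P(G,v))=G$ for every
  generic~$v$.
\end{introthm}

The proof of Theorem~\ref{t:A} in~\cite{FL16} applies a criterion of Bremner,
Dutour Sikiri\'c and Sch\"urmann~\cite{BDS09} over the field
$\R(X_1,\dotsc,X_d)$. It constructs a representation over this field, shows
that it can be specialized, and shows that its character is constant because
character values are algebraic. Conjugacy then comes from the theorem that a
representation is determined by its character. The treatment in~\cite{FL18}
covers other fields and also passes through the function field.

Here these steps are replaced by a rank condition and by the observation
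that the sum~\eqref{eq:Q} does not change when its terms are reordered.
Such sums are classical: they are the averages behind Schur's orthogonality
relations~\cite[\S2.2]{Serre} and the mixed frame operators of frame theory,
and $Q(v,v)$ is the matrix used in~\cite{BDS09,FL16}. What we add is their
use to compare two orbits through a third. Our definition of generic points
is that of~\cite{FL18}, and Theorems~\ref{t:B} and~\ref{t:C} are deduced from
Theorem~\ref{t:A} essentially as in~\cite{FL16}.

\subsection{Representation polytopes: results}

For a real representation $D$ of a finite group $G$, the polytope
$P(D)=\conv D(G)$ is called a \textbf{representation polytope}. Let
$\Irr D$ be the set of complex irreducible characters occurring in $D$, and
put $\gamma=\sum_{\chi\in\Irr D}\chi(1)\chi$.

\begin{introthm}\label{t:D}
  For $\pi\in\Sym(G)$, the assignment $D(g)\mapsto D(\pi(g))$ defines an
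  affine symmetry of $P(D)$ exactly when
  $\gamma(\pi(g)^{-1}\pi(h))=\gamma(g^{-1}h)$ for all $g,h\in G$.
\end{introthm}

\begin{introthm}\label{t:E}
  If $n\notin\{2,3,4\}$, then $G=\F_2^n$ has a faithful permutation
  representation $D$ with $\AGL(P(D))=D(G)$.
\end{introthm}

This disproves~\cite[Conjecture~5.4]{BHNP09}. In~\cite{FL16}, the cases
$n\geq7$ come from a study of cut polytopes, and the cases $n=5,6$ are
checked by computer. We verify their example for $n=5$ by hand and continue
by induction. The induction step, a product followed by a complement, is
modelled on a known construction of graphical regular representations
(cf.~\cite{Imrich72}).

\begin{introthm}\label{t:F}
  There is a $G$-equivariant affine isomorphism from $P(G,v)$ onto a
  representation polytope of $G$ exactly when $gv\mapsto g^{-1}v$ defines an
  affine symmetry of $P(G,v)$.
\end{introthm}

\subsection{Outline}

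After fixing notation in Section~\ref{s:gen}, we prove
Theorems~\ref{t:A}--\ref{t:C} in Sections~\ref{s:points} and~\ref{s:group}.
The remaining sections do not depend on these. Section~\ref{s:rep} contains
Theorems~\ref{t:D} and~\ref{t:F}, and Section~\ref{s:elab} contains
Theorem~\ref{t:E}.

\section{Generalities}\label{s:gen}

In Sections~\ref{s:gen}--\ref{s:group}, $G\leq\GL(d,\R)$ is a finite group
with at least one full-dimensional orbit polytope. We say that $v$ is
\textbf{generating} if $Gv$ spans $\R^d$. Since
$x^tQ(v,v)x=\sum_g(x^tgv)^2$, this is equivalent to $\det Q(v,v)\neq0$.
For such $v$, put
\[ \GL(Gv)=\{A\in\GL(d,\R)\mid AGv=Gv\}. \]

\begin{lemma}\label{l:linear}
  The polytope $P(G,v)$ is full-dimensional if and only if $v$ is
  generating. In that case, $\AGL(P(G,v))=\GL(Gv)$.
\end{lemma}
\begin{proof}
  The linear map $\sum_g g$ is constant on the affine hull of each orbit.
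  One of these hulls is $\R^d$, so the map is zero. Hence every orbit has
  barycenter $0$, and its affine hull is its linear span. The vertices of
  $P(G,v)$ form a non-empty $G$-invariant subset of $Gv$, which must be
  $Gv$. So an affine symmetry permutes $Gv$, fixes $0$, and is linear.
\end{proof}

For generating $v$, let $\Sym(G,v)$ be the set of permutations $\pi$ of $G$
for which there is a matrix $D_v(\pi)$ with
\[ D_v(\pi)\,gv=\pi(g)v\qquad\text{for all }g\in G. \]
This matrix permutes a spanning set, so it is unique and lies in $\GL(Gv)$.
If $v$ has trivial stabilizer, then each element of $\GL(Gv)$ arises in this
way.

\section{Generic points}\label{s:points}

\begin{defi}\label{d:generic}
  Let $\Gamma$ be the intersection of the sets $\Sym(G,v)$ over all
  generating points $v$. A point $v$ is \textbf{generic} if it is
  generating, has trivial stabilizer and satisfies $\Sym(G,v)=\Gamma$.
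\end{defi}

\begin{prop}\label{p:poly}
  There is a non-zero polynomial $p$ on $\R^d$ such that $v$ is generic if
  and only if $p(v)\neq0$.
\end{prop}
\begin{proof}
  For $\pi\in\Sym(G)$, consider the $2d\times\abs{G}$ matrix with columns
  $\left(\begin{smallmatrix}gv\\ \pi(g)v\end{smallmatrix}\right)$, and let
  $f_\pi(v)$ be the sum of the squares of its minors of size $d+1$. If $v$
  is generating, the upper $d$ rows are independent. Then
  $\pi\in\Sym(G,v)$ says that the lower rows are linear combinations of the
  upper ones, that is, $f_\pi(v)=0$. In particular, $f_\pi$ is a non-zero
  polynomial for $\pi\notin\Gamma$. So we can take
  \[ p(v)=\det Q(v,v)\cdot\prod_{1\neq g\in G}\lVert gv-v\rVert^2
          \cdot\prod_{\pi\notin\Gamma}f_\pi(v). \qedhere \]
\end{proof}

\begin{remark}
  In~\cite[Definition~4.4]{FL16}, the role of $\Gamma$ is played by
  $\Sym(G,X)$, formed over $\R(X)$ for a vector $X$ of indeterminates. The
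  two sets are equal. By the same rank condition, $\pi\in\Sym(G,X)$ means
  that $f_\pi$ is the zero polynomial. And $\pi\in\Gamma$ means that
  $f_\pi(v)\det Q(v,v)$ vanishes for all $v$, which is equivalent.
\end{remark}

\section{The generic symmetry group}\label{s:group}

\begin{thm}\label{t:similar}
  For any two generating points $u$ and $v$, there is $C\in\GL(d,\R)$ such
  that $D_v(\pi)=C\,D_u(\pi)\,C^{-1}$ for all $\pi\in\Gamma$.
\end{thm}
\begin{proof}
  As polynomials in $w$, the determinants of $Q(u,w)$, $Q(v,w)$ and $Q(w,w)$
  are non-zero, as we see by putting $w=u$ or $w=v$. Fix a point $w$ at
  which none of them vanishes. Then $w$ is generating, and for
  $\pi\in\Gamma$ we have
  \[ D_v(\pi)\,Q(v,w)\,D_w(\pi)^t
     =\sum_{g\in G}\bigl(\pi(g)v\bigr)\bigl(\pi(g)w\bigr)^t=Q(v,w). \]
  Likewise, $D_u(\pi)\,Q(u,w)\,D_w(\pi)^t=Q(u,w)$. Multiply the first
  equation on the right by the inverse of the second. The factor
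  $D_w(\pi)^t$ cancels, and we are left with
  \[ D_v(\pi)\,C\,D_u(\pi)^{-1}=C,\qquad\text{where }
     C=Q(v,w)\,Q(u,w)^{-1}. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
  The first assertion is Proposition~\ref{p:poly}. For generic $u$ and
  generating $v$, Theorem~\ref{t:similar} gives
  \[ C\,\GL(Gu)\,C^{-1}=C\,D_u(\Gamma)\,C^{-1}=D_v(\Gamma)\subseteq\GL(Gv), \]
  with equality if $v$ is generic. By Lemma~\ref{l:linear}, the outer terms
  are the groups in the theorem. Finally, left multiplication with $h\in G$
  is an element of $\Gamma$ which both $D_u$ and $D_v$ send to $h$. So $C$
  commutes with $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:B}]
  The group $H=\GL(Gv)$ is finite and $Hv=Gv$, so $\GL(Hv)=H$. By
  Theorem~\ref{t:A} for $H$, we get $\abs{\GL(Hw)}\leq\abs{H}$. But
  $\GL(Hw)$ contains~$H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
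  By Schur's lemma, the matrix $C$ in Theorem~\ref{t:A} is a scalar. So the
  finite group $H=\GL(Gv)\geq G$ is the same for all generic $v$. By
  Proposition~\ref{p:poly}, we can choose a generic $v$ outside the fixed
  spaces of the non-identity elements of $H$. Then
  $\abs{H}=\abs{Hv}=\abs{Gv}=\abs{G}$.
\end{proof}

\section{Representation polytopes}\label{s:rep}

Let $G$ be any finite group and $(p_g)_{g\in G}$ a family of points in a real
vector space. Write $U(p_g)\subseteq\R^G$ for the space of all functions
$g\mapsto\varphi(p_g)$ with $\varphi$ affine. Looking at one coordinate at a
time, we see that
\begin{equation}\label{eq:U}
  \text{an affine map sends each $p_g$ to $q_g$}
  \iff U(q_g)\subseteq U(p_g).
\end{equation}
The next proof is the criterion of~\cite{BDS09} in the form of a projection
matrix, as in~\cite{FL16}, but we compute that matrix directly.

\begin{proof}[Proof of Theorem~\ref{t:D}]
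  Let $U\subseteq\C^G$ be the complex span of $U(D(g))$. By~\eqref{eq:U},
  $\pi$ defines a symmetry if and only if the unitary map
  $f\mapsto f\circ\pi$ preserves $U$, that is, commutes with the orthogonal
  projection $\Pi$ onto $U$. In terms of matrix entries, this reads
  $\Pi_{\pi(h),\pi(g)}=\Pi_{h,g}$ for all $g,h$.

  Choose a unitary representation $\rho^\chi$ affording $\chi$ for each
  $\chi\in\Irr D\cup\{1\}$. Their entries span $U$. By Schur's orthogonality
  relations~\cite[\S2.2]{Serre}, the functions
  $\sqrt{\chi(1)/\abs{G}}\,\rho^\chi_{ij}$ are orthonormal for the standard
  inner product of $\C^G$. Therefore
  \[ \abs{G}\,\Pi_{h,g}
     =\sum_\chi\chi(1)\sum_{i,j}\rho^\chi_{ij}(h)\overline{\rho^\chi_{ij}(g)}
     =\gamma(g^{-1}h)+c, \]
  where $c=0$ if $1\in\Irr D$ and $c=1$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:F}]
  An equivariant isomorphism onto $P(D)$ sends $v$ to a vertex $D(h)$. After
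  right multiplication with $D(h)^{-1}$, it sends $gv$ to $D(g)$. As
  $\gamma$ is a real-valued character,
  $\gamma(gh^{-1})=\gamma(h^{-1}g)=\gamma(g^{-1}h)$ for all $g,h$. So
  inversion defines a symmetry by Theorem~\ref{t:D}.

  Conversely, suppose that inversion defines a symmetry. Then $U=U(gv)$ is
  invariant under inversion as well as left translations, and hence under
  right translations. Let $D$ be the representation on $U$ given by
  $(D(g)f)(x)=f(xg)$. Its matrix entries have the same span as the functions
  $g\mapsto f(xg)$, with $f\in U$ and $x\in G$. This span is $U$, which
  contains the constants. So $U(D(g))=U(gv)$, and by~\eqref{eq:U} the
  assignment $gv\mapsto D(g)$ extends to an affine isomorphism. It is
  equivariant on the vertices, hence everywhere.
\end{proof}

\section{Permutation polytopes of elementary abelian 2-groups}\label{s:elab}

A set $S\subseteq\F_2^n\setminus\{0\}$ defines the weight function
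$\omega_S(x)=\abs{\{s\in S\mid s\cdot x=1\}}$. A permutation $\sigma$ of
$\F_2^n$ is an \textbf{isometry} for $S$ if
$\omega_S(\sigma(x)+\sigma(y))=\omega_S(x+y)$ for all $x,y$. Let $F_S$ be the
set of points fixed by every isometry that fixes $0$. We call $S$
\textbf{rigid} if $F_S=\F_2^n$, so that all isometries are translations.

The set $F_S$ is a subgroup. Indeed, let $a,b\in F_S$ and let $\sigma$ be an
isometry fixing $0$. Then the isometry $x\mapsto\sigma(x+a)+a$ fixes $0$ and
hence $b$, so $\sigma(a+b)=a+b$. It is also clear that $F_S$ contains every
point $x$ which is determined by the numbers $\omega_S(x+a)$, $a\in F_S$.

\begin{lemma}\label{l:rigid}
  For each $n\geq5$, there is a rigid set $S\subseteq\F_2^n\setminus\{0\}$
  with $\omega_S(x)\geq2$ for all $x\neq0$.
\end{lemma}
\begin{proof}
  For $n=5$, we abbreviate $e_1+e_3+e_4$ to $134$, and so on. We take the
  set of~\cite[Example~9.3]{FL16},
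  \[ S=\{1,\ 2,\ 3,\ 4,\ 5,\ 12,\ 23,\ 24,\ 124,\ 1234,\ 2345,\ 12345\}. \]
  The entry in row $x$ and column $y$ of the following table is
  $\omega_S(x+y)$.
  \[ \begin{array}{c|cccccccc}
          & 0 & 1 & 2 & 3 & 12 & 13 & 23 & 123\\ \hline
       0  & 0 & 5 & 8 & 5 & 5  & 6  & 5  & 6\\
       4  & 6 & 5 & 4 & 5 & 7  & 8  & 7  & 6\\
       5  & 3 & 6 & 7 & 4 & 6  & 7  & 8  & 7\\
       45 & 5 & 6 & 7 & 8 & 8  & 9  & 6  & 7
     \end{array} \]
  The weights $3$ and $9$ occur only once, so $a=5$ and $b=1345$ lie in
  $F_S$. For the seven vectors of weight $5$, we read off
  \[ \begin{array}{c|ccccccc}
       x             & 1 & 3 & 14 & 23 & 34 & 12 & 45\\ \hline
       \omega_S(x+a) & 6 & 4 & 6  & 8  & 8  & 6  & 6\\
       \omega_S(x+b) & 8 & 6 & 4  & 8  & 6  & 6  & 6
     \end{array} \]
  Each of the first four pairs of values occurs only once. So $F_S$ contains
  the basis $1$, $3$, $14$, $23$, $5$, and $S$ is rigid.

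  Now let $S$ be as required for some $n\geq5$. In $\F_2^n\times\F_2$, put
  $e=(0,1)$ and $T=(S\times\{0\})\cup\{e\}$. Then
  $\omega_T(x,0)=\omega_S(x)$ and $\omega_T(x,1)=\omega_S(x)+1$. Thus $e$ is
  the only vector of weight $1$, and $e\in F_T$. Consequently, an isometry
  fixing $0$ preserves
  \[ \{z\mid\omega_T(z)<\omega_T(z+e)\}=\F_2^n\times\{0\}. \]
  It is the identity on this hyperplane, because $S$ is rigid. Since $F_T$
  is a subgroup, $T$ is rigid.

  Let $S'$ be the complement of $T$ in $\F_2^{n+1}\setminus\{0\}$. For
  $z\neq0$, we have
  \[ \omega_{S'}(z)=2^n-\omega_T(z)\geq2^n-(2^{n-1}+1)\geq2. \]
  By the first equality, $S'$ has the same isometries as $T$. So $S'$ is as
  required for $n+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
  For $n\leq1$, the regular representation gives a point or a segment. For
  $n\geq5$, take $S$ from Lemma~\ref{l:rigid}, and let $x\in\F_2^n$ act on
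  $S\times\F_2$ by $(s,t)\mapsto(s,t+s\cdot x)$. This permutation
  representation $D$ is faithful, as $\omega_S(x)>0$ for $x\neq0$. Its
  constituents are the trivial character and the characters
  $x\mapsto(-1)^{s\cdot x}$ with $s\in S$. Hence
  $\gamma=1+\abs{S}-2\omega_S$. By Theorem~\ref{t:D}, the affine symmetries
  of $P(D)$ correspond to the isometries for $S$, and these are just the
  translations.
\end{proof}

\end{document}
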